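\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\len}{\ell}
\title{Simpler Approximations for Vehicle Routing\\with Nonuniform Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Vehicles of different speeds leave a common depot in a metric space and must serve a set of clients so that the last vehicle returns as early as possible. Li recently obtained a $6$-approximation for this heterogeneous traveling salesman problem (HetTSP). For its capacitated extension (HetCVRP), Li obtained the factor $\frac92+2\sqrt3<7.965$ with split deliveries and $\frac{11}{2}+3\sqrt2<9.743$ with unsplit deliveries.

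We give a short, self-contained proof of all three results, with smaller factors: $3+\sqrt5<5.237$ for HetTSP and $5+\sqrt5<7.237$ for both versions of HetCVRP. The algorithm cuts one minimum spanning tree into pieces, turns the pieces into tours, and assigns the tours greedily, farthest first. The analysis rests on Bird's inequality for minimum spanning trees and one averaging step.
\end{abstract}

\section{Introduction}
\subsection{Model}

The problems are those of \citet{GMNR} and \citet{Li}.

\paragraph{Tours, routes, and makespan.}
The input contains a finite metric space $(V,d)$, a depot $r\in V$, and $k$ vehicles of speeds $s_1,\ldots,s_k>0$. The points of $V^\circ=V\setminus\{r\}$ are the clients, and $n=|V^\circ|$. A \emph{tour} leaves $r$, visits some distinct clients (possibly none), and returns to $r$. A solution gives each vehicle a \emph{route}, which is a sequence of tours. If the route of vehicle $i$ has total length $L_i$, the vehicle finishes at time $L_i/s_i$. We wish to minimize the \emph{makespan} $\max_i L_i/s_i$.

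\paragraph{Heterogeneous traveling salesman problem.}
In HetTSP, every route is one tour and every client must be visited. The optimal makespan is $\OPT_{\mathrm{HetTSP}}$.

\paragraph{Capacitated setting.}
In HetCVRP, client $v$ must receive a quantity $q_v\in(0,Q]$, and no tour may deliver more than $Q$ in total. The \emph{split-delivery} version lets several tours share the demand of a client, while the \emph{unsplit-delivery} version does not. The respective optima satisfy $\OPT_{\mathrm{SD}}\le\OPT_{\mathrm{UD}}$.

\subsection{Related work}

For equal speeds, \citet{FHK} obtained a constant factor by cutting one traveling salesman tour into $k$ parts. \citet{HRK} and \citet{AG87} cut a tour in a similar way to meet a capacity constraint. Cutting a spanning tree into subtrees of controlled length is also standard in min--max covering; see \citet{EGKRS}.

\citet{GMNR} gave the first constant factors for nonuniform speeds. They build a special spanning tree, called Level-Prim, and cut it into pieces whose lengths are tied to their distances from the depot. The pieces are assigned with the rounding theorem of \citet{LST}. As evaluated by \citet{Li}, the resulting factors are $90(1+\delta)$ for HetTSP and $450(1+\delta)$ for HetCVRP, for any fixed $\delta>0$.

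The closest work is that of \citet{Li}, whose guarantees are the best we know of. That algorithm enumerates tentative makespans and partitions of the vehicles into groups. For each choice it sorts the clients into layers, builds a Christofides--Serdjukov tour for each layer, splits these tours for capacity, and divides their concatenation among the vehicles. The analysis tunes the groups so that a \emph{depot saving} in the tour bounds offsets part of the cost of this division.

\subsection{Our results}

Write $\ALG$ for the makespan of the returned solution. The following statements imply Theorems~1.1--1.3 of \citet{Li}, including the comparison made there between the unsplit solution and $\OPT_{\mathrm{SD}}$.

\begin{theorem}[HetTSP]\label{thm:tsp}
A HetTSP solution with $\ALG\le(3+\sqrt5)\OPT_{\mathrm{HetTSP}}$ can be found in polynomial time.
\end{theorem}

\begin{theorem}[Split-delivery HetCVRP]\label{thm:sd}
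A split-delivery solution with $\ALG\le(5+\sqrt5)\OPT_{\mathrm{SD}}$ can be found in polynomial time.
\end{theorem}

\begin{theorem}[Unsplit-delivery HetCVRP]\label{thm:ud}
An unsplit-delivery solution with $\ALG\le(5+\sqrt5)\OPT_{\mathrm{SD}}\le(5+\sqrt5)\OPT_{\mathrm{UD}}$ can be found in polynomial time.
\end{theorem}

\begin{table}[htb]
\centering
\caption{Approximation factors and running times.}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{Li} & This paper\\
\midrule
HetTSP & $6$ & $3+\sqrt5<5.237$\\
Split-delivery HetCVRP & $\frac92+2\sqrt3<7.965$ & $5+\sqrt5<7.237$\\
Unsplit-delivery HetCVRP & $\frac{11}{2}+3\sqrt2<9.743$ & $5+\sqrt5<7.237$\\
Running time & $O(n^4k^3+nk^4)$ & $O(n^2+nk)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Techniques}

\paragraph{Algorithmic framework.}
Root a minimum spanning tree at the depot, and charge each client the length of its parent edge. Let $c=3+\sqrt5$. For HetTSP, one bottom-up pass partitions the clients into tours with two properties. The length of a tour is at most $c$ times the total charge of its clients, and it is at most $c$ times the distance of any of its clients from the depot. The tours are then handed out, farthest first, each to the vehicle that would finish it earliest.

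\paragraph{Why the framework simplifies the proof.}
Both earlier algorithms use layers to control the cost of serving the distant clients. Here that control comes from the charges: \emph{every} set of clients is charged at most the cost of connecting it to the depot. One tree therefore works for all distance thresholds at once.

Consider the clients at distance at least $t$, and the vehicles that visit them in an optimal solution. Each such vehicle spends at least $t$ on its way home, so the total charge of these clients is at most $\sum_i(L_i-t)$. By averaging, when a tour at distance $t$ is assigned, one of these vehicles has received length at most $c(L_i-t)$. It has room for the new tour, whose length is at most $ct$. This argument needs no guessed makespan, vehicle groups, layers, matchings, or tour-splitting theorem.

\paragraph{Sources of the ideas.}
The charges and their inequality come from cooperative game theory \citep{Bird,GH}. The plan of cutting a tree into pieces scaled to their distance from the depot, and then scheduling the pieces, is due to \citet{GMNR}. The term $-t$ above is the depot saving of \citet{Li}. The lower bound for capacities is that of \citet{HRK}, and the assignment rule is list scheduling \citep{Graham,GIS}. Our contribution is the observation that Bird's charges make an ordinary minimum spanning tree sufficient, together with a cutting rule that fits the depot saving. Every fact needed from these sources is proved below.

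\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves Bird's inequality, and Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:bounds} proves feasibility and the length bounds. Section~\ref{sec:guarantees} derives the three theorems, and Section~\ref{sec:time} bounds the running time.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\len(\cdot)$ for the total length of a walk or subgraph in the complete graph on $V$. \emph{Shortcutting} a walk means skipping some of its visits, which cannot lengthen it. We assume that $d(r,v)>0$ for all clients, since any other client can be served by a tour of length zero. Let
\[
 \varphi=\frac{1+\sqrt5}{2},\qquad\text{so that}\qquad
 1+\frac1\varphi=\varphi,\qquad c=3+\sqrt5=2\varphi^2=2(\varphi+1).
\]
To treat all three problems together, we give a HetTSP instance the capacity $Q=1$ and the demands $q_v=0$; its clients must still be visited.

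Fix a minimum spanning tree $T$ of $V$, rooted at $r$, and let $p(v)$ be the parent of client $v$. For $X\subseteq V^\circ$, put
\[
 w(X)=\sum_{v\in X}d(v,p(v)),\qquad
 q(X)=\sum_{v\in X}q_v,\qquad
 R(X)=\frac2Q\sum_{v\in X}q_v\,d(r,v).
\]

A \emph{subtree} $C$ is a connected subgraph of $T$, possibly a single vertex. Its \emph{top} is its highest vertex in $T$, and $A(C)$ is the set of its other vertices. The edges of $C$ are the parent edges of $A(C)$, so $\len(C)=w(A(C))$. Define
\[
 \rho(C)=\min\{d(r,x):x\text{ is a vertex of }C\},\qquad h(C)=\rho(C)+\len(C).
\]
Thus $h(C)$ is the length of $C$ together with a shortest connection to the depot. In particular, $d(r,x)\le h(C)$ for every vertex $x$ of $C$.

\subsection{Bird's inequality}

\begin{lemma}[\citealp{Bird,GH}]\label{lem:bird}
If $X\subseteq V^\circ$ and a connected subgraph $F$ of the complete graph contains $X\cup\{r\}$, then $w(X)\le\len(F)$.
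\end{lemma}
\begin{proof}
Add to $F$ the parent edges of all clients outside $X$. From any vertex, following these edges leads to $X\cup\{r\}$, so the resulting graph is connected and spans $V$. Hence $\len(F)+w(V^\circ\setminus X)\ge\len(T)=w(V^\circ)$.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{Cutting the tree}
Call a subtree $C$ \emph{light} if
\[
 \len(C)<\rho(C)/\varphi\qquad\text{and}\qquad q(A(C))\le Q,
\]
and \emph{heavy} otherwise. A subtree consisting of a single client is light, and every subtree containing $r$ is heavy.

Algorithm~\ref{alg:cut} grows light subtrees from the leaves upward and cuts off a subtree as soon as it becomes heavy. We call a subtree $H$ that is cut off a \emph{piece}. With each piece we record a \emph{body} $U\subseteq H$ that contains $A(H)$, and a division of $A(H)$ into two \emph{parts}.

\begin{algorithm}[!ht]
\caption{Cutting the minimum spanning tree}\label{alg:cut}
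\begin{algorithmic}[1]
\State For every client $u$, let $C_u$ be the single vertex $u$.
\For{each client $v$, children before parents}
 \State Let $u=p(v)$, and let $D$ be $C_v$ together with the edge $vu$.
 \If{$D$ is heavy}
  \State Cut off $H=D$, with body $U=C_v$ and parts $A(C_v)$ and $\{v\}$.\label{line:one}
 \ElsIf{$D\cup C_u$ is heavy}
  \State Cut off $H=D\cup C_u$, with body $U=H$ and parts $A(D)$ and $A(C_u)$.\label{line:two}
  \State Reset $C_u$ to the single vertex $u$.
 \Else
  \State Replace $C_u$ by $D\cup C_u$.
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

If $u=r$, then $D$ is heavy, so no subtree $C_r$ is needed.

\subsection{Constructing the tours of a piece}
Let $H$ be a piece with body $U$. Walk from $r$ to a nearest vertex of $U$, go around $U$ using each edge twice, and return to $r$. This closed walk has length $2h(U)$ and visits all of $A(H)$.
\begin{itemize}
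\item If $q(A(H))\le Q$, shortcut the walk to one tour through $A(H)$.
\item Otherwise, shortcut two copies of the walk to two tours, one through each part.
\end{itemize}
Each tour delivers the full demands of its clients. We call $\rho(U)$ the \emph{radius} of the piece and of its tours.

\subsection{Assigning the tours}
Start with empty routes, and take the tours in order of nonincreasing radius. Append each tour to the route of a vehicle that would finish it earliest. That is, if the current route lengths are $y_1,\ldots,y_k$, give the tour $W$ to a vehicle $i$ minimizing $(y_i+\len(W))/s_i$. For HetTSP, finally shortcut each route to a single tour.

\section{Feasibility and tour bounds}\label{sec:bounds}

\begin{lemma}[Feasibility]\label{lem:feasible}
The sets $A(H)$ of the pieces partition $V^\circ$, and every body is light or is the union of two light subtrees with a common vertex. The algorithm serves each client on exactly one tour, and no tour delivers more than $Q$.
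\end{lemma}
\begin{proof}
Algorithm~\ref{alg:cut} maintains two invariants. First, for each unprocessed client $u$, the subtree $C_u$ is light and has top $u$. Second, the sets $A(C_u)$ of the unprocessed clients and the sets $A(H)$ of the existing pieces partition the processed clients.

Both hold at the start. The first is preserved because $C_u$ is only ever replaced by the single vertex $u$ or by a light subtree with top $u$. The second is preserved because processing $v$ moves $A(D)=A(C_v)\cup\{v\}$ either into $A(C_u)$ or into a new piece, and a reset moves $A(C_u)$ into that piece. At the end, the sets $A(H)$ partition $V^\circ$.

In line~\ref{line:one}, the body $C_v$ is light. In line~\ref{line:two}, the body is the union of the light subtrees $D$ and $C_u$, which share $u$. Each part is a single client or has the form $A(C)$ with $C$ light, so its demand is at most $Q$.
\end{proof}

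\subsection{Bounds from a fixed feasible solution}
Fix a feasible solution of HetTSP or of split-delivery HetCVRP, according to the instance. Let $B$ be its makespan, and let $L_i\le Bs_i$ be its route lengths.

\begin{lemma}[Bounds for distant clients]\label{lem:lower}
Let $X$ be a set of clients, each at distance at least $t$ from $r$, and let $I$ be the set of vehicles that visit $X$ in the fixed solution. Then
\[
 w(X)\le\sum_{i\in I}(L_i-t)\qquad\text{and}\qquad R(X)\le\sum_{i\in I}L_i.
\]
\end{lemma}
\begin{proof}
Stop each vehicle $i\in I$ at its last visit to $X$. This discards length at least $t$ from its route. The remaining walks all start at $r$ and together visit $X$, so Lemma~\ref{lem:bird} gives the first inequality.

For the second, consider a tour of length $L$ in the fixed solution. It delivers at most $Q$ units, each at distance at most $L/2$ from $r$. Its deliveries therefore account for at most $\frac2Q\cdot Q\cdot\frac L2=L$ of $R(X)$. Sum over the tours of the vehicles in $I$.
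\end{proof}

\subsection{The tour bounds}

\begin{lemma}[Tour lengths for a piece]\label{lem:tours}
Let $H$ be a piece with body $U$.
\begin{enumerate}
\item[(a)] Each tour of $H$ has length at most $c\,\rho(U)$.
\item[(b)] The tours of $H$ have total length at most $c\,w(A(H))+2R(A(H))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that each tour of $H$ has length at most $2h(U)$.

(a) Write $U=C\cup C'$, where $C$ and $C'$ are light, possibly equal, and share a vertex $x$. Name them so that $\rho(C)=\rho(U)$. Lightness gives
\[
 h(C)\le\Bigl(1+\frac1\varphi\Bigr)\rho(C)=\varphi\,\rho(U)
 \qquad\text{and}\qquad
 \len(C')\le\frac{\rho(C')}{\varphi}\le\frac{d(r,x)}{\varphi}\le\frac{h(C)}{\varphi}.
\]
Hence $h(U)\le h(C)+\len(C')\le\varphi\,h(C)\le\varphi^2\rho(U)$, and $c=2\varphi^2$.

(b) We first note that $h(U)\le h(H)$. This needs an argument only in line~\ref{line:one}, where $H$ is $U$ plus the edge $vu$. There $\len(U)=\len(H)-d(u,v)$, while $\rho(U)\le\rho(H)+d(u,v)$ because the only vertex of $H$ outside $U$ is $u$, and $v$ lies in $U$.

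If $q(A(H))\le Q$, then $\rho(H)\le\varphi\,\len(H)$ because $H$ is heavy. The single tour has length at most
\[
 2h(H)\le2(\varphi+1)\len(H)=c\,w(A(H)).
\]
If $q(A(H))>Q$, then $R(A(H))\ge\frac2Q\,q(A(H))\,\rho(H)\ge2\rho(H)$. Since $c\ge4$, the two tours have total length at most
\[
 4h(H)=4\len(H)+4\rho(H)\le c\,w(A(H))+2R(A(H)).\qedhere
\]
\end{proof}

\section{Approximation guarantees}\label{sec:guarantees}

\subsection{The greedy assignment}
Put $\lambda=0$ for HetTSP, where $R$ vanishes, and $\lambda=2$ for HetCVRP.

\begin{lemma}[Makespan of the assignment]\label{lem:assign}
The algorithm returns a solution with $\ALG\le(c+\lambda)B$.
\end{lemma}
\begin{proof}
It suffices to show that every tour $W$ is finished by time $(c+\lambda)B$. Let $t$ be its radius, and let $y_1,\ldots,y_k$ be the route lengths just before it is assigned. Let $X=\{v\in V^\circ:d(r,v)\ge t\}$, and let $I$ be the set of vehicles that visit $X$ in the fixed solution.

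Every piece $H$ of radius at least $t$ has $A(H)\subseteq X$, because its body contains $A(H)$. In particular, $X$ and $I$ are nonempty. All tours assigned before $W$ come from such pieces, and their sets $A(H)$ are disjoint. Lemmas~\ref{lem:tours}(b) and~\ref{lem:lower} therefore give
\[
 \sum_{i\in I}y_i\le c\,w(X)+2R(X)\le\sum_{i\in I}\bigl((c+\lambda)L_i-ct\bigr).
\]
Thus $y_i\le(c+\lambda)L_i-ct$ for some $i\in I$. By Lemma~\ref{lem:tours}(a), $\len(W)\le ct$, so
\[
 \frac{y_i+\len(W)}{s_i}\le\frac{(c+\lambda)L_i}{s_i}\le(c+\lambda)B.
\]
The vehicle chosen by the algorithm finishes $W$ no later than vehicle $i$ would.
\end{proof}

\subsection{Proofs of the main results}
The polynomial running time is verified in Section~\ref{sec:time}.

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
The output is feasible by Lemma~\ref{lem:feasible}. Take the fixed solution to be optimal for HetTSP. Lemma~\ref{lem:assign} with $\lambda=0$ gives $\ALG\le(3+\sqrt5)\OPT_{\mathrm{HetTSP}}$.
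\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sd} and~\ref{thm:ud}]
By Lemma~\ref{lem:feasible}, the output is an unsplit-delivery solution, so it is feasible for both versions. Take the fixed solution to be optimal for split deliveries. Lemma~\ref{lem:assign} with $\lambda=2$ gives $\ALG\le(5+\sqrt5)\OPT_{\mathrm{SD}}\le(5+\sqrt5)\OPT_{\mathrm{UD}}$.
\end{proof}

\section{Running time}\label{sec:time}

\begin{theorem}[Running time]
The algorithm uses $O(n^2+nk)$ arithmetic operations and comparisons.
\end{theorem}
\begin{proof}
Prim's algorithm finds $T$ in $O(n^2)$ steps. If the length, demand, and value of $\rho$ are stored with each subtree, an iteration of Algorithm~\ref{alg:cut} takes constant time. The lightness test needs no irrational numbers, since $\len<\rho/\varphi$ is equivalent to $\len(\len+\rho)<\rho^2$ for $\len,\rho\ge0$. The pieces are edge-disjoint, so all tours are built in $O(n)$ steps. There are at most $n$ tours. Sorting them takes $O(n\log n)$ steps, and assigning each takes $O(k)$.
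\end{proof}

\section{Conclusion}
One minimum spanning tree and a greedy assignment give the factor $3+\sqrt5$ for HetTSP and the factor $5+\sqrt5$ for both versions of HetCVRP. The tours are built without reference to the number of vehicles or their speeds, so only the assignment must be redone when the fleet changes. We do not claim that these factors are tight for the algorithm.

\paragraph{Use of generative AI.}
The proofs and text of this paper were produced by Claude, an AI system made by Anthropic.

\end{document}
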